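\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\toba}{\mathfrak B}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Al}{\mathbb A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trid}{\triangleright}
\newcommand{\SSS}{\mathbf S}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Pointed Hopf algebras over $\Sy_n$ in any characteristic]
{On pointed Hopf algebras over the symmetric groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 6$. We prove that, over any field, a Yetter--Drinfeld module over $\Sy_n$ with non-trivial coaction has an infinite-dimensional Nichols algebra. Hence every finite-dimensional pointed Hopf algebra with group $\Sy_n$ is the smash product of a connected Hopf algebra with the group algebra. The proof rests on a construction that works also in characteristic zero and in characteristic prime to the order of the group: the homology of a Nichols algebra with respect to the adjoint action of one generator is again a braided Hopf algebra.
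\end{abstract}

\maketitle

\section*{Introduction}

We study finite-dimensional pointed Hopf algebras $H$ with $G(H)\simeq\Sy_n$ over a field $\ku$ of characteristic $p\ge0$. According to the Lifting Method \cite{AS}, one should first decide which Yetter--Drinfeld modules $V$ over $\Sy_n$ have a finite-dimensional Nichols algebra $\toba(V)$. Over the complex numbers, Andruskiewitsch and Zhang \cite{AZ} discarded many conjugacy classes by means of braided subspaces of diagonal type. They singled out the transpositions in $\Sy_n$, $n\ge 6$, as a hard problem beyond that technique. The present state of the question is the following.
\begin{itemize}
\item For $n\le5$ the transpositions afford finite-dimensional examples; see \cite{FK,MS} and the account in \cite{AHV}.
\item For $p=0$ and $n\ge6$, all other classes were discarded in \cite{AFGV}, up to the outer automorphism of $\Sy_6$.
\item For $p=0$ and $n\geq 6$, the transpositions were discarded recently by Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin \cite{AAHLRV}. They pass to characteristic $3$, where they treat the cocycles with diagonal value $-1$. Another proof that the Fomin--Kirillov algebras are infinite-dimensional is in \cite{Z}.
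\end{itemize}

The question is harder in positive characteristic, because a Nichols algebra can only shrink under reduction modulo $p$, and it may become finite-dimensional. For instance, a vector with $c(x\otimes x)=x\otimes x$ satisfies $x^p=0$, so it no longer excludes anything. There is also an example of dimension $432$ in characteristic $2$, supported on the transpositions of $\Sy_3$, with no counterpart in characteristic $0$; see \cite{AHV}. Moreover, the methods of \cite{HMV,AHV,AAHLRV} require a well-chosen prime dividing the order of the group, and this choice is not available once the field is given.

\medbreak
Our main results settle the problem for $n\ge6$ over every field.

\begin{maintheorem}\label{main}
Let $n\ge6$ and let $V\ne0$ be a finite-dimensional Yetter--Drinfeld module over $\ku\Sy_n$. Then $\dim\toba(V)<\infty$ if and only if $p>0$ and the coaction on $V$ is trivial. In that case $\toba(V)=S(V)/(v^p:v\in V)$.
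\end{maintheorem}

\begin{maintheorem}\label{hopf}
Let $n\ge 6$ and let $H$ be a finite-dimensional pointed Hopf algebra over $\ku$ with $G(H)\simeq\Sy_n$. Then $H\simeq H^\circ\#\ku\Sy_n$, where $H^\circ$ is a connected Hopf algebra on which $\Sy_n$ acts by Hopf algebra automorphisms. If $p$ does not divide $\dim H/n!$, then $H\simeq\ku\Sy_n$.
\end{maintheorem}

The case $p=0$ is due to \cite{AAHLRV,AFGV}; we obtain a proof of it that stays in characteristic $0$. We make no claim for $n\le5$, and we do not classify the connected Hopf algebras $H^\circ$.

The main tool is Theorem \ref{reduction}. The adjoint action of a generator $x_g$ of a Nichols algebra is a nilpotent skew derivation. It is not a coderivation, but we show that the defect is negligible. Therefore its homology (or its semisimplification, when $x_g^2\neq0$) is a Hopf algebra over the centralizer of $g$. This Hopf algebra has new primitive elements, to which criteria of rank two apply.

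Homology with respect to an odd element is an idea of Duflo and Serganova \cite{DS} for Lie superalgebras. Semisimplification along a nilpotent derivation was used by Kannan \cite{K} for Lie algebras. The plan of producing new primitive elements by semisimplification, and then applying \cite{HV}, comes from \cite{AAHLRV}, where one semisimplifies along a group element of order $p$. We use that construction too, for $p=2,3$.

\section{Preliminaries and conventions}

Extension of scalars does not change the dimension of a Nichols algebra, so we assume $\ku$ algebraically closed. Groups are finite, and $g\trid h=ghg^{-1}$. Our general reference is \cite{HS}. A permutation has type $(1^{m_1},2^{m_2},\dots)$ if it has $m_j$ cycles of length $j$.

\subsection{Yetter--Drinfeld modules}\label{yd}

The simple Yetter--Drinfeld modules over a group $G$ are the modules $M(g,\rho)$ induced from simple representations $\rho$ of the centralizers $C_G(g)$. If $\Ss$ is a symmetric tensor category, then $\YD(G,\Ss)$ denotes the braided category of $G$-graded objects of $\Ss$ with a compatible action of $G$.

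\begin{obs}\label{twist}
A central extension $\widehat G$ of $G$ by $\{\pm1\}$ defines a braided autoequivalence of the category of Yetter--Drinfeld modules that preserves dimensions. It sends $M(g,\rho)$ to $M(g,\rho\theta_g)$, where $\theta_g(h)$ is the commutator of lifts of $g$ and $h$. So these two modules have Nichols algebras of the same dimension; cf.\ \cite{V}. In a spin cover of $\Sy_n$, the lifts of $(12)$ and $(34)$ anticommute, and so do those of $(12)(34)$ and $(13)(24)$.
\end{obs}

Let $X\subset G$ be stable under conjugation and let $q\in\{\pm1\}$. We write $\toba(X,q)$ for the Nichols algebra of the space with basis $(x_h)_{h\in X}$ and braiding $c(x_h\otimes x_k)=q\,x_{h\trid k}\otimes x_h$. The group acts on it by $h\cdot x_k=x_{h\trid k}$. A homogeneous element $a$ has a degree $\deg a\in\Z$ and a $G$-degree $|a|$, and
\[
c(a\otimes b)=q^{\deg a\deg b}\,(|a|\cdot b)\otimes a .
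\]
Let $\sum_h x_h\otimes\partial_h(b)$ and $\sum_h\partial'_h(b)\otimes x_h$ be the components of $\Delta(b)$ whose first, respectively second, factor has degree one. Then
\begin{equation}\label{leibniz}
\begin{aligned}
\partial_h(ab)&=\partial_h(a)\,b+q^{\deg a}\,a\,\partial_{|a|^{-1}\trid h}(b),\\
\partial'_h(ab)&=a\,\partial'_h(b)+q^{\deg b}\,\partial'_h(a)\,(h\cdot b).
\end{aligned}
\end{equation}

\subsection{Semisimplification}\label{ss}

See \cite{EO,EOV} for this material. For $p>0$, the Verlinde category $\Ver_p$ is the semisimplification of the category of representations of $\Z/p$, or equivalently of the Hopf algebra $\ku[d]/(d^p)$ with $d$ primitive. The Jordan block of length $i<p$ becomes a simple object $L_i$ of dimension $i$, and the block of length $p$ becomes $0$. The categories $\Ver_2$ and $\Ver_3$ are those of vector spaces and of super vector spaces.

We shall be in one of two situations:
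\begin{equation}\label{cases}
q=-1,\quad p\ne2,\quad N=2;\qquad\text{or}\qquad q=1,\quad p>2,\quad N=p.
\end{equation}
Let $\mathcal A$ be the category of finite-dimensional $\Z$-graded spaces with an endomorphism $d$ of degree one such that $d^N=0$. It is a symmetric tensor category: $d$ acts on tensor products by $d\otimes\id+q^{\deg}\otimes d$, and the symmetry is $a\otimes b\mapsto q^{\deg a\deg b}b\otimes a$. An object is \emph{free} if all its Jordan blocks have length $N$; equivalently, if $\ker d\subset\operatorname{im}d^{N-1}$.

The semisimplification $\SSS:\mathcal A\to\Ss$ is an additive symmetric monoidal functor that kills the free objects. For $q=-1$ it is homology, and $\Ss$ consists of graded spaces with the sign rule. For $q=1$ we take for $\Ss$ the $\frac12\Z$-graded objects of $\Ver_p$, placing each block in the mean of the degrees that it occupies. This grading is compatible with tensor products by the Clebsch--Gordan rule.

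\begin{theorem}\label{group}\cite[\S2]{AAHLRV}
Let $a\in G$ have order $p>0$. The semisimplification of representations of $\langle a\rangle$ lifts to a braided monoidal functor from Yetter--Drinfeld modules over $G$ to $\YD(C_G(a),\Ver_p)$. \qed
\end{theorem}

The element $a$ acts trivially on the image of this functor. The image $\toba^a$ of $\toba(X,1)$ is a graded connected Hopf algebra, whose component of degree one is spanned by the $x_h$ with $h\in X\cap C_G(a)$.

\subsection{On Nichols algebras}

A graded object is \emph{finite} if it has finite length. We use the next facts without further mention.

\begin{obs}
If $\toba(V)$ is finite, then so is the Nichols algebra of any braided subobject or subquotient of $V$. If $P$ is a subobject of primitives of a finite Hopf algebra, then $\toba(P)$ is finite: the subalgebra generated by $P$, filtered by the powers of $P$, has an associated graded algebra that maps onto $\toba(P)$. The top component of a finite Nichols algebra is invertible, and multiplication into it is a perfect pairing.
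\end{obs}

The following two theorems hold in every characteristic.

\begin{theorem}\label{HV}\cite{HV}
Let $V,W$ be finite-dimensional simple Yetter--Drinfeld modules over a non-abelian group generated by their supports. Assume that $c_{W,V}c_{V,W}\neq\id$, that $\dim V\le\dim W$ and that $\dim\toba(V\oplus W)<\infty$. Then $\dim V\le2$ and $\dim W\le4$. \qed
\end{theorem}

\begin{theorem}\label{cartan}\cite[\S15.1]{HS}
Let $V$ be of diagonal type, with roots of unity $q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$, where $-\operatorname{ord}q_{ii}<a_{ij}\le0$ for $i\neq j$, and $a_{ii}=2$. If $\dim\toba(V)<\infty$, then $(a_{ij})$ is a Cartan matrix of finite type. \qed
\end{theorem}

We also need partial dualization in a braided tensor category $\mathcal C$.

\begin{theorem}\label{BLS}\cite{BLS}
Let $A$ be a finite Hopf algebra in $\mathcal C$. There is an isomorphism $\Omega$ of braided categories from Yetter--Drinfeld modules over $A$ in $\mathcal C$ to those over $A^*$. It is the identity on underlying objects, and the coaction of $A^*$ is obtained by dualizing the action of $A$. Thus a Hopf algebra $H=R\#A$ with a projection onto $A$ gives rise to a Hopf algebra $\Omega(R)\#A^*$ in $\mathcal C$. \qed
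\end{theorem}

\section{A reduction argument}

\subsection{The homology of an adjoint action}\label{homology}

Let $q$ and $N$ be as in \eqref{cases}, and assume that $\toba=\toba(X,q)$ is finite-dimensional. Fix $g\in X$ of order not divisible by $p$. Put $C=C_G(g)$, $\Gamma=C/\langle g\rangle$ and $x=x_g$, so that $x^N=0$. Define
\[
\tau(b)=q^{\deg b}\,g\cdot b,\qquad d(b)=xb-\tau(b)x .
\]
Then $d(ab)=d(a)b+\tau(a)d(b)$. The operators $b\mapsto xb$ and $b\mapsto\tau(b)x$ commute up to the factor $q$, and their $N$-th powers vanish. Hence $d^N=0$. The map $d$ commutes with the action of $C$ and sends $G$-degree $\gamma$ to $g\gamma$.

Let $\kappa(b)=g\cdot b$ if $|b|\in C$, and $\kappa(b)=0$ if $|b|\notin C$. This operator is diagonalizable. Let $\toba_0$ be its fixed space and let $\toba'$ be the sum of its other eigenspaces. All the eigenspaces are stable under $d$, $g$ and $\partial_g$. The space $\toba_0$ is a subalgebra, on which $g$ acts trivially and $\tau=q^{\deg}$. So $\toba_0$ is an algebra in $\YD(\Gamma,\mathcal A)$, and its braiding in that category is the restriction of $c$.

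\begin{lema}\label{free}
We have $\partial'_g\,d=d\,\partial'_g$ and $\partial_g\,d-q\,d\,\partial_g=\id-\kappa$. Moreover, $(\toba',d)$ is free.
\end{lema}

\begin{proof}
Both $\partial_g$ and $\partial'_g$ commute with $g$. By \eqref{leibniz},
\begin{align*}
\partial'_g(xb)&=x\,\partial'_g(b)+\tau(b),&
\partial'_g(\tau(b)x)&=\tau(\partial'_gb)\,x+\tau(b),\\
\partial_g(xb)&=q\,x\,\partial_g(b)+b,&
\partial_g(\tau(b)x)&=q\,\tau(\partial_gb)\,x+\kappa(b).
\end{align*}
Subtracting gives the two identities. On an eigenspace of $\kappa$ contained in $\toba'$ we have $\partial_gd-qd\partial_g=\lambda$ for a scalar $\lambda\ne0$. Let $v$ be in this eigenspace, with $dv=0$. If $q=-1$, then $d\partial_gv=\lambda v$. If $q=1$, then $d^{k}\partial_g^{k}v=(-\lambda)^kk!\,v$ for all $k$. In both cases $v\in\operatorname{im}d^{N-1}$.
\end{proof}

Let $\pi:\toba\to\toba_0$ be the projection along $\toba'$, and let $\Delta_0$ be the restriction of $(\pi\otimes\pi)\Delta$ to $\toba_0$. In general $\Delta_0$ is not multiplicative.

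\begin{theorem}\label{reduction}
The algebra $\overline\toba=\SSS(\toba_0)$, with the coproduct $\SSS(\Delta_0)$, is a finite graded connected Hopf algebra in $\YD(\Gamma,\Ss)$.
\end{theorem}

\begin{proof}
On the braided tensor product algebra $\toba\otimes\toba$, set
\[
\tilde d(u)=\Delta(x)\,u-(\tau\otimes\tau)(u)\,\Delta(x).
\]
As for $d$, this is a skew derivation with $\tilde d^N=0$. Clearly $\Delta d=\tilde d\Delta$. For homogeneous $a,b$ and $\gamma=|g\cdot b|$, we compute
\begin{equation}\label{dtilde}
\tilde d(a\otimes b)=\tau(a)\otimes d(b)+xa\otimes b-\tau(a)\,x_{\gamma\trid g}\otimes g\cdot b .
\end{equation}
In particular,
\begin{equation}\label{dtilde0}
\tilde d(a\otimes b)=d(a)\otimes b+\tau(a)\otimes d(b)\qquad\text{if }b\in\toba_0 .
\end{equation}
Therefore $\tilde d$ preserves each summand of
\[
\toba\otimes\toba=(\toba_0\otimes\toba_0)\oplus(\toba'\otimes\toba_0)\oplus(\toba\otimes\toba'),
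\]
and the first summand is the tensor square of $\toba_0$ in $\mathcal A$.

The last two summands are free. Indeed, filter $\toba\otimes\toba'$ by the degree of the first factor. By \eqref{dtilde}, $\tilde d$ acts on the layers as $\tau\otimes d$, so the layers are free by Lemma \ref{free}. Filter $\toba'\otimes\toba_0$ by the degree of the second factor. By \eqref{dtilde0}, $\tilde d$ acts on the layers as $d\otimes\id$, and they are free again. An extension of free objects is free.

Let $E\subset\toba\otimes\toba$ be the subalgebra fixed by the diagonal action of $g$. On $E$ we have $\tau\otimes\tau=q^{\deg}$, so $(E,\tilde d)$ is an algebra in $\mathcal A$. Since $g$ acts semisimply and commutes with $\tilde d$, we have $E=(\toba_0\otimes\toba_0)\oplus F$ with $F$ free. The inclusion $\iota:\toba_0\otimes\toba_0\to E$ is a morphism of algebras in $\mathcal A$. Hence $\SSS(\iota)$ is an isomorphism of algebras, with inverse $\SSS(\pi\otimes\pi)$. Also $\Delta:\toba_0\to E$ is a morphism of algebras in $\mathcal A$. It follows that
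\[
\SSS(\Delta_0)=\SSS(\iota)^{-1}\,\SSS(\Delta)
\]
is multiplicative, where the target $\SSS(\toba_0\otimes\toba_0)=\overline\toba\otimes\overline\toba$ is the tensor product algebra in $\YD(\Gamma,\Ss)$.

The map $\Delta_0$ is a morphism in $\YD(\Gamma,\mathcal A)$. It is counital. It is coassociative because $(\pi\otimes\pi)\Delta$ vanishes on $\toba'$, as one sees by looking at $G$-degrees and at eigenvalues of $g$. The component of degree $0$ of $\overline\toba$ is the unit object, and all other degrees are positive. So the antipode exists.
\end{proof}

\subsection{Primitive elements}\label{primitive}

In this subsection $\toba=\toba(X,q)$ is finite-dimensional and $g\in X$. We allow two settings:
\begin{itemize}
\item $\overline\toba$ is given by Theorem \ref{reduction};
\item $p=2$, $g$ is an involution, and $\overline\toba=\toba^g$ is given by Theorem \ref{group}.
\end{itemize}
In both, $\Gamma=C_G(g)/\langle g\rangle$ acts on $\overline\toba$ and grades it. If $h\in X$ commutes with $g$, then $x_h$ spans a Jordan block of length one, so it defines a non-zero primitive element of $\overline\toba$. (In the first setting $d(x_h)=xx_h-q\,x_hx=0$, and $d(1)=0$.)

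The braiding does not change the subgroup generated by the letters of a word. So $\toba=\bigoplus_{K\ni g}\toba[K]$, where $\toba[K]$ is spanned by the words $x_{h_1}\cdots x_{h_m}$ with $\langle g,h_1,\dots,h_m\rangle=K$. Each summand is stable under $d$ and $g$, whence $\overline\toba=\bigoplus_K\overline\toba[K]$. The centralizer of $g$ permutes these summands by conjugation. The coproduct sends $\overline\toba[K]$ to the sum of the $\overline\toba[K']\otimes\overline\toba[K'']$ with $\langle K',K''\rangle=K$.

Say that a subgroup $K\supsetneq\langle g\rangle$ is \emph{minimal over $g$} if:
\begin{itemize}
\item $X\cap K$ is a conjugacy class of $K$ that generates $K$;
\item $C_K(g)=\langle g\rangle$;
\item no subgroup strictly between $\langle g\rangle$ and $K$ is generated by elements of $X$.
\end{itemize}

\begin{lema}\label{new}
Let $K$ be minimal over $g$. Then $\overline\toba[K]\ne0$. Its non-zero component $U_K$ of lowest degree is primitive and has trivial $\Gamma$-degree.
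\end{lema}

\begin{proof}
Let $\Lambda$ span the top component, of degree $t\geq 1$, of the subalgebra $A=\toba(X\cap K,q)$. The line $\ku\Lambda$ is $K$-stable. So $|\Lambda|$ is central in $K$, and the subgroup generated by the letters of $\Lambda$ is normal in $K$. This subgroup meets $X\cap K$, hence equals $K$. Thus $\Lambda\in\toba[K]\subset A$.

We claim that $\Lambda$ spans a Jordan block of length one in $\toba[K]$. This is clear in the second setting. In the first one $d\Lambda=0$, and we have to see that $d(A^{t-1})=0$. Only the component of $A^{t-1}$ of $G$-degree $g^{-1}|\Lambda|$ can have a non-zero image. It is one-dimensional, being dual to $\ku x$. It contains $\partial'_g\Lambda$, which is non-zero because
\[
0=\partial'_g(x\Lambda)=x\,\partial'_g\Lambda+\tau(\Lambda).
\]
By Lemma \ref{free}, $d\partial'_g\Lambda=\partial'_gd\Lambda=0$. The claim follows. In the first setting the block cannot come from $\toba'$, which is free. So in both settings $\overline\toba[K]\ne0$.

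Consider a component of the coproduct of $U_K$ in $\overline\toba[K']\otimes\overline\toba[K'']$ with both factors of positive degree. By minimality, $K'=K$ or $K''=K$. The corresponding factor has smaller degree than $U_K$, so it vanishes. Hence $U_K$ is primitive. Its $G$-degrees lie in $C_K(g)=\langle g\rangle$.
\end{proof}

For the algebras $\toba^a$ of Theorem \ref{group} there is another source of primitives.

\begin{lema}\label{orbit}
Let $a\in G$ have order $p$, and let $O\subset X$ be an $\langle a\rangle$-orbit of $p$ pairwise commuting elements. Then $y_O=\prod_{h\in O}x_h\in\toba(X,1)$ defines a non-zero primitive element of $\toba^a$, of type $L_1$. Different orbits give independent elements.
\end{lema}

\begin{proof}
The words that list the elements of $O$ in some order form one orbit of the braid group, which acts on them by permuting the letters. So they span a one-dimensional direct summand $\ku y_O$ of the $\langle a\rangle$-module $\toba(X,1)$, and different orbits give different summands. The reduced coproduct of $y_O$ is the sum of the terms $\prod_{h\in I}x_h\otimes\prod_{h\in O\setminus I}x_h$ with $\emptyset\ne I\subsetneq O$. These terms span a free $\langle a\rangle$-module, which is killed by semisimplification.
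\end{proof}

\subsection{A pair of objects in the Verlinde category}

The next lemma replaces Theorem \ref{cartan} when the diagonal of the braiding is trivial.

\begin{lema}\label{pair}
Let $p$ be odd, $M_1=L_1$ and $M_2=L_i$. Braid $M_1\oplus M_2$ by the symmetry of $\Ver_p$, multiplied by $-1$ on $M_1\otimes M_2$. If $(p-1)(p-i)\ge4$, then $\toba(M_1\oplus M_2)$ is not finite. This applies whenever $p\ge5$, and when $p=3$ and $i=1$.
\end{lema}

\begin{proof}
We work in the category $\mathcal C$ of $\Z^2$-graded objects of $\Ver_p$, with the symmetry twisted by a bicharacter with values $\pm1$ that realizes the given braiding. The degrees of $M_1,M_2$ are the standard basis.

Say that a homogeneous object $M$ has \emph{height} $h$ if $\toba(M)$ is finite with top degree $h$, and its top component has self-braiding $(-1)^h$. Then $L_j$, with its untwisted symmetry, has height $p-j$. Indeed, for $m<p$ we have $\toba^m(L_j)=S^m(L_j)$, of dimension $\binom{j+m-1}{m}$, and this is non-zero for $m\le p-j$. Further, $S^{p-j+1}(L_j)=0$ for $j\ge2$ \cite{EOV}, and $\toba^p(L_1)=0$. The self-braiding of the invertible top component is its dimension $\binom{p-1}{p-j}=(-1)^{p-j}$.

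Put $h_1=p-1$ and $h_2=p-i$. Call $(N_1,N_2)$ \emph{admissible} if the $N_k$ are homogeneous of heights $h_k$, their degrees $\beta_1,\beta_2$ form a basis of $\Z^2$, and the double braiding between them is $-1$. The pair $(M_1,M_2)$ is admissible.

Let $(N_1,N_2)$ be admissible, with $H=\toba(N_1\oplus N_2)$ finite. Let $A=\toba(N_1)$, let $T$ be its top component, and write $H=R\#A$. The self-braiding of $T$ and its double braiding with $N_2$ are both $(-1)^{h_1}$. They cancel in the self-braiding of $T\otimes N_2$, which therefore has height $h_2$. Since the self-braiding of $N_1$ is involutive, the pair
\[
(N_1',N_2')=(N_1^*,\,T\otimes N_2),\qquad\text{of degrees }(-\beta_1,\ \beta_2+h_1\beta_1),
\]
is admissible.

The adjoint action $A\otimes N_2\to R$ is injective. To see this, compose it with the component of the coproduct of $H$ in $A\otimes N_2$. As the double braiding is $-1$, the result is
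\[
a\otimes w\mapsto(-1)^{\deg a_{(2)}}a_{(1)}S(a_{(2)})\otimes w .
\]
The algebra $A$ is braided commutative and generated by primitives. So $S=(-1)^{\deg}$, and the displayed map is $2^m$ on $A^m\otimes N_2$.

Thus $N_2'$ embeds in $R$. It is primitive in $R$, because it has degree one in $N_2$. It is killed by the augmentation ideal of $A$, so it is coinvariant in $\Omega(R)$. Hence $N_1'$ and $N_2'$ are both primitive in the Hopf algebra $\Omega(R)\#A^*$ of Theorem \ref{BLS}. Consequently $\toba(N_1'\oplus N_2')$ is a subquotient of $R\otimes A^*$. In particular it is finite, and for the supports in $\Z^2$ we get
\[
\supp\toba(N_1'\oplus N_2')\subset\supp(R\otimes A^*)=\supp H-h_1\beta_1 .
\]
The same holds with the two indices exchanged.

Suppose that $\toba(M_1\oplus M_2)$ is finite, with support $\Sigma$, and apply the two operations alternately. Each resulting Nichols algebra has support in a translate of $\Sigma$, and its support contains $0$ and the degrees of its generators. These degrees therefore lie in the finite set $\Sigma-\Sigma$. But they run over infinitely many real roots of the Cartan matrix with off-diagonal entries $-h_1,-h_2$, because $h_1h_2\ge4$. This is a contradiction.
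\end{proof}

\begin{theorem}\label{boson}
Let $p\ge5$, let $g\in X$ have order prime to $p$, and let $K$ be minimal over $g$. Assume that some $g'\in X$ commutes with $g$, does not normalize $K$, and satisfies $g'^2\in\langle g\rangle$. Then $\dim\toba(X,1)=\infty$.
\end{theorem}

\begin{proof}
Assume otherwise, and form $\overline\toba$ as in Theorem \ref{reduction}. The element $g'$ acts on $\overline\toba$ as an involution. It interchanges the primitive objects $U_K$ and $U_{g'\trid K}$ of Lemma \ref{new}, which lie in different summands. So it acts by $-1$ on some simple primitive object $L_i$ of trivial $\Gamma$-degree. This object and $\ku x_{g'}$ form a pair as in Lemma \ref{pair}, a contradiction.
\end{proof}

\section{On Nichols algebras over $\Sy_n$}

Throughout this section $n\ge6$.

\subsection{Orbits that contain a decomposable subrack}

Call a conjugacy class $X$ \emph{good} if it contains two different conjugacy classes $R,S$ of the group $\langle R\cup S\rangle$, each with at least three elements, that do not commute elementwise. This is a special case of type C \cite{ACG}.

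If $X$ is good, then $\dim\toba(M(g,\rho))=\infty$ for $g\in X$ and all $\rho$. Indeed, the components over $R$ and over $S$ contain simple Yetter--Drinfeld modules over $\langle R\cup S\rangle$, of dimension at least $3$, whose double braiding is not the identity; now apply Theorem \ref{HV}. The next lemma is a variant of results in \cite{AFGV,ACG}.

\begin{lema}\label{classes}
Every non-trivial class of $\Sy_n$ is good, except possibly those of types $(1^{n-2},2)$, $(2^3)$ and $(2^2,3)$.
\end{lema}

\begin{proof}
A good class of some $\Sy_m$ remains good after adding further cycles or fixed points. The following types are good.

\smallbreak
(a) $(\ell)$ with $\ell\ge5$ odd, and $(1,3)$. Take the two classes in $\Al_\ell$, respectively in $\Al_4$. Applying an outer automorphism of $\Sy_6$ to $(1^3,3)$, we also get $(3^2)$.

(b) $(2m)$ with $m\ge3$, $m\ne4$. Let $r_{a,u}$ act on $\Z/m\times\{0,1\}$ by $(j,0)\mapsto(j+a,1)$ and $(j,1)\mapsto(j+u-a,0)$. It is a $2m$-cycle for $u=\pm1$, and
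\[
r_{a',u'}\trid r_{a,u}=r_{2a'-u'+u-a,\,u}.
\]
The elements $r_{0,1}$ and $r_{0,-1}$ do not commute. In the group that they generate, their classes are different and have $m/\gcd(2,m)\ge3$ elements.

(c) $(8)$, $(1,4)$ and $(2,4)$. Take the two classes of elements of order $8$ in $PGL_2(7)\subset\Sy_8$, of order $4$ in $\Z/5\rtimes\Z/4\subset\Sy_5$, and of order $4$ in $(\Z/3)^2\rtimes\Z/4\subset\Al_6$, respectively.

(d) $(1^2,2^2)$ and $(2^4)$. Take the two classes of involutions of $\Sy_4$. For the first type, embed $\Sy_4$ in $\Al_6$ by multiplying the odd elements by $(56)$. For the second, let it act on the eight cosets of a subgroup of order $3$.

(e) $(3,4)$, $(4^2)$, $(2^3,3)$ and $(1,2^3)$. Take $R=Y\beta$ and $S=Y\beta'$, where $\beta\neq\beta'$ are commuting permutations of the same type, on points disjoint from those used by $Y$. For the first two types, $Y$ is the class of $4$-cycles in $\Sy_4$. For the third it is the class $(2^3)$ in $\Sy_6$. In these three cases $\beta$ is the remaining cycle and $\beta'=\beta^{-1}$. For the last type, $Y$ is the class of transpositions in $\Sy_3$, and $\beta,\beta'$ are double transpositions on four further points.

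\smallbreak
These cover all permutations with a cycle of length at least $4$. They cover those with a $3$-cycle, except for the type $(2^2,3)$. They cover the involutions, except for the types $(1^{n-2},2)$ and $(2^3)$.
\end{proof}

\subsection{Nichols algebras corresponding to transpositions}

\begin{theorem}\label{transp}
Let $g=(12)$. Then $\dim\toba(M(g,\rho))=\infty$ for every simple representation $\rho$ of $C_{\Sy_n}(g)=\langle g\rangle\times\Sy_{n-2}$.
\end{theorem}

\begin{proof}
The element $g$ acts in $\rho$ by a scalar $q=\pm1$. The components of $M(g,\rho)$ over the transpositions of $\Sy_3$ form a sum of $\deg\rho$ simple Yetter--Drinfeld modules of dimension $3$. If $\deg\rho\ge2$, we conclude by Theorem \ref{HV}.

Let $\deg\rho=1$. By Remark \ref{twist} we may assume that $\rho((34))=q$. Passing to a braided subspace, it suffices to treat $\toba=\toba(X,q)$, where $X$ is the class of transpositions of $G=\Sy_6$. If $q=1$ and $p=0$, then $x_g$ generates a polynomial algebra.

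For $3\le k\le6$, the group $K_k$ of permutations of $\{1,2,k\}$ is minimal over $g$. If $q=1$ and $p\ge5$, then Theorem \ref{boson} applies with $K=K_3$ and $g'=(34)$.

Three cases remain: $q=-1$ with $p\ne2$; $q=1$ with $p=3$; and $p=2$. Suppose that $\dim\toba<\infty$, and form $\overline\toba$ as in \S\ref{primitive}. In all three cases $\overline\toba$ is a vector space or a super vector space. The group $\Gamma$ is the symmetric group on $\{3,4,5,6\}$.

The elements $x_h$, for the transpositions $h\in\Gamma$, span a primitive subobject $V_4$ of dimension $6$. Choose a homogeneous line in the primitive object $U_{K_3}$ of Lemma \ref{new}. The stabilizer of the point $3$ in $\Gamma$ acts trivially on $\toba[K_3]$, and $\Gamma$ permutes the four summands $\overline\toba[K_k]$. Hence the translates of this line span a copy of the permutation module $\ku^4$, primitive and of trivial $\Gamma$-degree. Let $W$ be a composition factor of $\ku^4$ of dimension greater than one; its dimension is $2$ if $p=2$, and $3$ otherwise.

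Then $\toba(V_4\oplus W)$ is finite-dimensional. For some signs $\mu,\varsigma$ and all $w,w'\in W$, the braiding is given by
\begin{align*}
c(x_h\otimes x_k)&=q\,x_{h\trid k}\otimes x_h,& c(x_h\otimes w)&=\mu\,(h\cdot w)\otimes x_h,\\
c(w\otimes x_h)&=\mu\,x_h\otimes w,& c(w\otimes w')&=\varsigma\,w'\otimes w .
\end{align*}
This is the braiding of a sum of two simple Yetter--Drinfeld modules over $\Sy_4\times\Z/2$, with $W$ placed in the degree of the generator of $\Z/2$. Their supports generate the group. Their double braiding $x_h\otimes w\mapsto x_h\otimes h\cdot w$ is not the identity. As $\dim V_4=6$, this contradicts Theorem \ref{HV}.
\end{proof}

\begin{obs}
For $n=5$ and $q=-1$, the same construction produces a pair of modules of dimensions $3$ and $2$, which Theorem \ref{HV} allows. This is how the threshold $n=6$ appears in our approach.
\end{obs}

\subsection{Nichols algebras of the orbit of type $(2^2,3)$}

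In characteristic $0$ this class is discarded by braided subspaces of diagonal type. In positive characteristic those subspaces leave the constant cocycle $1$ undecided.

\begin{theorem}\label{seven}
Let $g=(12)(34)(567)$. Then $\dim\toba(M(g,\rho))=\infty$ for every simple representation $\rho$ of $C_{\Sy_7}(g)$.
\end{theorem}

\begin{proof}
Let $X$ be the class of $g$ and let $\beta=(567)$. The centralizer is $D\times\langle\beta\rangle$, where $D$ is dihedral of order $8$. We begin with the two arguments of \cite{AZ}.

Suppose that $\rho(\beta)\ne1$. Then $g$ acts by a scalar $\zeta$ of order $3$ or $6$. A vector of degree $g$ and a conjugate vector of degree $g^{-1}$ span a subspace of diagonal type with $q_{11}=q_{22}=\zeta$ and $q_{12}q_{21}=\zeta^{-2}$. Its Cartan matrix is $A_1^{(1)}$, so Theorem \ref{cartan} applies.

Suppose that $\rho(\beta)=1$ and $\deg\rho=2$, so that $p\neq2$. The components of degree $v\beta$, with $v\in\Sy_4$ of type $(2^2)$, form the six-dimensional braided vector space computed in \cite[\S2.3]{AZ}. It is of diagonal type with entries $\pm1$ and $q_{ii}=-1$, and its diagram consists of two copies of $A_2^{(1)}$. Theorem \ref{cartan} applies again.

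Otherwise $\rho$ is a character, trivial on $\beta$ and on the commutator $(12)(34)$. The braiding depends only on the restriction of $\rho$ to $\Al_7$, that is, on the sign $\rho((13)(24))$. By Remark \ref{twist} we may take this sign to be $1$. So we have to treat $\toba(X,1)$, which is infinite-dimensional if $p=0$.

\smallbreak
\emph{Case $p\ge5$.} Let $K\simeq\Sy_5$ be the stabilizer of $\{1,2\}$ in $\Al_7$. Then $X\cap K$ corresponds to the class of type $(2,3)$ in $\Sy_5$, and $C_K(g)=\langle g\rangle$. The only subgroup strictly between $\langle g\rangle$ and $K$ corresponds to $\Sy_2\times\Sy_3$, and it meets $X$ in $\{g,g^{-1}\}$. So $K$ is minimal over $g$. The element $g'=(13)(24)\beta$ commutes with $g$, does not normalize $K$, and satisfies $g'^2=g^2$. Apply Theorem \ref{boson}.

\smallbreak
\emph{Case $p=3$.} Let $a=(123)$ and $v=(45)(67)$. The $\langle a\rangle$-orbit $O$ of $g$ consists of three commuting elements with product $1$, and $v\trid O\ne O$. By Lemma \ref{orbit}, $w=y_O-v\cdot y_O$ is a non-zero primitive element of $\toba^a$, of type $L_1$ and trivial $G$-degree. The element $va\in X$ commutes with $a$ and acts on $w$ by $-1$. Thus $x_{va}$ and $w$ form a pair as in Lemma \ref{pair}, with $i=1$. So $\toba^a$ is not finite.

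\smallbreak
\emph{Case $p=2$.} Let $a=(12)$, with centralizer $\langle a\rangle\times\Sy_5$. The degree one component $V'$ of $\toba^a$ is simple of dimension $20$, and its support generates a copy of $\Sy_5$. Each $h=(1\,2\,m)(i\,j)(k\,l)\in X$ gives an $\langle a\rangle$-orbit $\{h,h^{-1}\}$. By Lemma \ref{orbit}, these orbits yield primitive elements of trivial $G$-degree, which span the permutation module on the $15$ double transpositions of $\Sy_5$. A $5$-cycle acts semisimply and non-trivially on this module, hence non-trivially on some composition factor $W$. The double braiding between $V'$ and $W$ is then not the identity, and $\dim\toba(V'\oplus W)=\infty$ by Theorem \ref{HV}. So $\toba^a$ is not finite.
\end{proof}

\subsection{Proofs of the main results}

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Orbit} & {\bf $\dim\toba(V)$} & {\bf Reference}\\ \hline
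$e$, \ $p>0$ & $p^{\dim V}$ & trivial braiding\\ \hline
$e$, \ $p=0$ & $\infty$ & trivial braiding\\ \hline
$(1^{n-2},2)$ & $\infty$ & Theorem \ref{transp}\\ \hline
$(2^3)$, \ $n=6$ & $\infty$ & Theorem \ref{transp}, outer automorphism\\ \hline
$(2^2,3)$, \ $n=7$ & $\infty$ & Theorem \ref{seven}\\ \hline
any other & $\infty$ & Lemma \ref{classes}\\ \hline
\end{tabular}
\end{center}
\caption{Nichols algebras of simple Yetter--Drinfeld modules $V$ over $\Sy_n$, $n\ge6$}\label{tabla}
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
If the coaction on $V$ is trivial, then the braiding is the flip. So $\toba(V)$ is the symmetric algebra for $p=0$, and its quotient by the $p$-th powers of the vectors for $p>0$.

Otherwise $V$, which need not be semisimple, is the direct sum of its parts over the various conjugacy classes. Hence it contains a simple submodule $M(g,\rho)$ with $g\ne e$. An outer automorphism of $\Sy_6$ takes the type $(2^3)$ to the transpositions. Therefore $\dim\toba(M(g,\rho))=\infty$ by Lemma \ref{classes} and Theorems \ref{transp} and \ref{seven}; see Table \ref{tabla}.
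\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
The Nichols algebra of the infinitesimal braiding of $H$ embeds in the graded Hopf algebra associated with the coradical filtration \cite{AS}. By Theorem \ref{main}, the infinitesimal braiding has trivial coaction. This means that, for different group-likes $g$ and $h$, every $(g,h)$-skew-primitive element is a multiple of $g-h$. By \cite{M}, the coalgebra $H$ is then the direct sum of its irreducible components.

The component $H^\circ$ containing $1$ is a connected Hopf subalgebra, stable under conjugation by $G(H)$. The component containing $g$ is $H^\circ g$. Thus $H\simeq H^\circ\#\ku\Sy_n$. Finally, the graded Hopf algebra associated with $H^\circ$ is commutative. So $\dim H^\circ$ is a power of $p$ if $p>0$, and it is $1$ if $p=0$.
\end{proof}

\end{document}
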